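\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm, tikz-cd, hyperref}

\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\CP}{\mathbf{CP}^\infty}
\newcommand{\T}{\mathrm{T}}
\newcommand{\km}{\mathrm{KM}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\lau}{(\!(q)\!)}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Spec}{Spec}
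\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}

\begin{document}
\title{The derived Tate curve by way of the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davies and Linskens showed that the Tate curve has a unique lift to an oriented elliptic curve over $\KU\lau$ with prescribed torsion and $q$-expansion map. We give a simpler proof by building the curve over $\Sph\lau$ first. Each higher homotopy group of this ring is killed by an integer, so the lifting problems in the construction have contractible spaces of solutions and no arithmetic gluing is needed. The orientation is inherited from $\G_m$ after base change to $K$-theory.
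\end{abstract}

\tableofcontents

\section{Introduction}

Evaluating a meromorphic modular form of weight $k$ on the Tate curve $\T^\heartsuit$ over $\Z\lau$, with its canonical differential, gives the $q$-expansion
\begin{equation}\label{qexp}
\MF_k \to \Z\lau\, u^k = \pi_{2k}\KU\lau, \qquad f \mapsto f(\T^\heartsuit,\omega_\can)\,u^k .
\end{equation}
Davies and Linskens \cite{DL} realise this map by an oriented elliptic curve over $\KU\lau$. The aim of this article is a simpler proof of their theorem.

\subsection*{Background}

The proof in \cite{DL} first develops cyclification of global spaces, in order to lift the Katz--Mazur group scheme to an oriented $\P$-divisible group $\T_\km$ over $\KU[q^\pm]$. Lurie's spectral Serre--Tate theorem then gives a curve over each $p$-completion of $\KU\lau$, and one more curve is built rationally. A corepresentability theorem for $\TMF$ is used to glue these along an arithmetic fracture square. A second fracture argument identifies the torsion of the result.

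The rational piece is needed because the higher homotopy groups of $\KU\lau$ are torsion-free, so the torsion of a curve does not control its lifts to this ring. Over the sphere this difficulty disappears, by Serre's theorem that the positive stable stems are finite \cite{Serre}.

\subsection*{Main result}

We prove the following, which contains \cite[Th.A]{DL} and the refined uniqueness statement of \cite[Th.5.1]{DL}.

\begin{theoremalph}\label{main}
Up to equivalence, exactly one oriented elliptic curve $\T$ over $\KU\lau$ has the following properties.
\begin{enumerate}
\item On $\pi_0$ it is the classical Tate curve $\T^\heartsuit$.
\item Its formal completion is $\widehat{\G}_m$.
\item The map $\TMF\to\KU\lau$ that it induces is given rationally by (\ref{qexp}).
\item Its torsion is the base change of $\T_\km$, as an oriented $\P$-divisible group.
\end{enumerate}
In fact, $\T$ is characterised by part 3 together with the existence, for each prime $p$, of an equivalence of $p$-divisible groups $\T[p^\infty]\simeq\T_\km[p^\infty]$ over $\KU\lau^\wedge_p$.
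\end{theoremalph}

Part 3 may be checked on homotopy groups, as $\TMF\otimes\Q$ is a localisation of the free rational $\E_\infty$-ring on $c_4$ and $c_6$. We obtain the existence of $\T$ by base change from a more rigid statement.

\begin{theoremalph}\label{sphere}
The $\P$-divisible group $\T_\km$ is defined over $\Sph[q^\pm]$, as the torsion of $\G_m/q^\Z$. The space of elliptic curves over $\Sph\lau$ equipped with compatible identifications of their reduction with $\T^\heartsuit$ and of their torsion with $\T_\km$ is contractible. The resulting curve $\T_\Sph$ has formal group $\widehat{\G}_m$.
\end{theoremalph}

The mechanism is that a homomorphism from a $\Q$-module to a module killed by an integer is zero. A divisible group differs from its torsion by a $\Q$-module, and the Postnikov layers of $\Sph\lau$ are killed by integers. This produces both the curve and its formal parametrisation. Uniqueness over $\KU\lau$ comes from the same obstruction sequence and the vanishing of $\Ext^n_\Z(\Q,-)$ for $n\geq2$.

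We do not use the spectral Serre--Tate theorem, corepresentability of $\TMF$, or any result of \cite{DL}. Equivariant homotopy theory enters only in Proposition~\ref{compare}, to check that our $\T_\km$ is the one named in their theorem.

\subsection*{Outline}

In \S\ref{sec:lift} we prove the lifting theorem, and in \S\ref{sec:km} we write down $\T_\km$. These are combined in \S\ref{sec:tate} to prove Theorem~\ref{sphere} and the existence of $\T$. Uniqueness is proved in \S\ref{sec:unique}.

\subsection*{Previous work}

The idea of lifting the Tate curve by lifting its torsion is that of \cite{DL}. The rigidity argument in \S\ref{sec:lift} is Drinfeld's, from his proof of the Serre--Tate theorem \cite[\S1]{Katz}. Theorem~\ref{lifting} is a variant of Lurie's spectral version \cite[\S7]{EC1}, whose proof also passes through trivial square-zero extensions. Over discrete rings, the description of $\T_\km$ by $\G_m/q^\Z$ is classical \cite[VII]{DR}, \cite[\S8.7]{KM}. The groups $\Lambda_a$ in Proposition~\ref{compare} come from the quasi-elliptic cohomology of Ganter, Rezk and Huan \cite{Huan}. Lemma~\ref{ext} is a characteristic zero calculation in the style of Breen \cite{Breen}, using the stabilisation formula of Basterra--Mandell \cite{BM}.

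That a Tate curve exists over the sphere is not a new claim. Lurie outlines a toric construction over $\Sph[\![q]\!]$ in \cite[\S4.3]{Survey}, and Smits has developed it. We know Smits's work only from the reports in \cite{DL} and \cite{THH}. The contribution here is the observation that, over $\Sph\lau$, rigidity alone supplies the curve, its group law and its formal group, together with the resulting proof of Theorem~\ref{main}.

\subsection*{Notation}

Rings are $\E_\infty$-rings, categories are $\infty$-categories, and elliptic curves are strict \cite[\S1.5]{EC1}. An elliptic curve or $\P$-divisible group over a ring is the same as one over its connective cover. We write $\Ell(A)$ and $\BT(A)$ for the spaces of these objects. For connective $A$ we put $A_n=\tau_{\leq n}A$, and $(-)^\heartsuit$ denotes base change to $A_0=\pi_0A$. The ring $A\lau$ is obtained by completing $A\otimes\Sph[\mathbf N]$ at $q$ and inverting $q$, so that $\pi_*(A\lau)=(\pi_*A)\lau$.

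A \emph{group} over a connective ring $A$ is a functor $X$ from connective $A$-algebras to connective $\Z$-modules. Equivalently, it is the product-preserving system of space-valued functors $X^L=\Map_\Z(L,X)$, indexed by lattices $L$. We set
\[X_\Q=X\otimes\Q,\qquad X_\tors=\tau_{\geq0}\fib(X\to X_\Q).\]
A map from a torsion group to $X$ factors uniquely through $X_\tors$. For a connective $A$-algebra $R$, let $\Hom_R(X,Y)$ be the space of maps between the restrictions of $X$ and $Y$ to $R$-algebras. By adjunction,
\begin{equation}\label{adj}
\Hom_R(X,Y)\simeq\Hom_A(X,Y(-\otimes_AR)).
\end{equation}
The group $\G_m$ satisfies $\Map_\Z(L,\G_m)=\Spec\Sph[L]$ for every connective $\Z$-module $L$. We write $\mu=(\G_m)_\tors$.

We use the following basic facts about orientations; see \cite[\S\S4.3, 6.5, 7.2--7.3]{EC2} and \cite[\S\S2.6, 2.9]{EC3}.
\begin{itemize}
\item[(O1)] Let $X$ be an elliptic curve or $\G_m$ over a ring $B$. A preorientation is a map $\Z[2]\to X(\tau_{\geq0}B)$, and is the same as a preorientation of the formal completion $\widehat X$. It is an orientation if its Bott map $\omega_{\widehat X}\to B[-2]$ is an equivalence. Restriction along $\Q/\Z[1]\to\Z[2]$ gives the associated preorientation of $X_\tors$.
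\item[(O2)] Preorientations of $\G_m$ are ring maps $\Sph[\CP]\to B$. The Bott map sends $dx/x$ to the image of the generator $b\in\pi_2\CP$. Snaith's map, with $b\mapsto u$, is an orientation $e$ of $\G_m$ over $\KU$.
\item[(O3)] For an oriented elliptic curve $E$ over $\KU\lau$, let $\eta_E$ be the invariant differential on $E^\heartsuit$ which the Bott map sends to $u$. The induced map $\TMF\to\KU\lau$ sends $f\in\MF_k\otimes\Q=\pi_{2k}\TMF\otimes\Q$ to $f(E^\heartsuit,\eta_E)u^k$.
\end{itemize}

\section{Lifting along torsion thickenings}\label{sec:lift}

Throughout this section, $A$ is a connective ring and $Y$ is an elliptic curve over $A$.

\begin{mydef}
The ring $A$ is a \emph{torsion thickening} if each $\pi_nA$ with $n\geq1$ is killed by some positive integer. A group $X$ is \emph{locally divisible} if, for all $N\geq1$, each element of $\pi_0X(S)$ becomes a multiple of $N$ over some finite faithfully flat $S$-algebra.
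\end{mydef}

The ring $\Sph\lau$ is a torsion thickening, since $\pi_n\Sph\lau=(\pi_n\Sph)\lau$. Elliptic curves and $\G_m$ are locally divisible, since $[N]$ is finite and faithfully flat on them.

\begin{theorem}\label{lifting}
Let $A$ be a torsion thickening and $X$ a locally divisible group over $A$. Then both of the following squares are Cartesian.
\[\begin{tikzcd}
\Hom_A(X,Y)\ar[r]\ar[d] & \Hom_{A_0}(X,Y)\ar[d] & \Ell(A)\ar[r]\ar[d] & \Ell(A_0)\ar[d]\\
\Hom_A(X_\tors,Y)\ar[r] & \Hom_{A_0}(X_\tors,Y) & \BT(A)\ar[r] & \BT(A_0)
\end{tikzcd}\]
\end{theorem}

The proof uses two foundational facts.
\begin{itemize}
\item[(D1)] A square-zero extension $R'\to R$ by a connective $R$-module $M$ is a pullback $R'=R\times_{R\oplus M[1]}R$ of a derivation and the zero section. The projection $R\oplus M\to R$ is one. So is $A_n\to A_{n-1}$, with $M=\pi_nA[n]$, naturally in $A$ \cite[\S7.4.1]{HA}.
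\item[(D2)] The functor of points of $Y$, and the functors $\Ell$ and $\BT$, preserve these pullbacks and send Postnikov towers to limit diagrams. For $\Ell$ and $\BT$ this is patching of flat families. See \cite[\S17.3]{SAG}, \cite[\S\S2.3--2.4]{EC1} and \cite[Pr.3.2.2]{EC2}.
\end{itemize}
In particular $Y(S)=\lim_nY(S\otimes_AA_n)$, so $\Hom_A(X,Y)=\lim_n\Hom_{A_n}(X,Y)$ for every group $X$.

For a connective $A$-module $M$, define a group $\Lie_Y(M)$ by
\[\Lie_Y(M)(S)=\fib\big(Y(S\oplus(S\otimes_AM))\to Y(S)\big).\]
Let $\ell$ be the pullback of the cotangent complex $\mathbb L_{Y/A}$ along the identity section. On underlying spectra,
\begin{equation}\label{lie}
\Lie_Y(M)(S)\simeq\tau_{\geq0}\map_A(\ell,S\otimes_AM).
\end{equation}
Indeed, on spaces this is the definition of the cotangent complex. Both sides preserve finite products in $M$, so the two additions agree by the Eckmann--Hilton argument. It follows that $\Lie_Y$ is additive and left exact in $M$, and that $\Lie_Y(M)$ satisfies flat descent.

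\begin{lemma}\label{obstruction}
Let $R'\to R$ be a square-zero extension of connective $A$-algebras by $M$, and put $V=\Lie_Y(M[1])$. For every group $X$ there is a natural fibre sequence
\begin{equation}\label{seq1}
\Hom_{R'}(X,Y)\to\Hom_R(X,Y)\to\Hom_A(X,V).
\end{equation}
If $X$ is locally divisible, there is also a fibre sequence
\begin{equation}\label{seq2}
\Hom_{R'}(X,Y)\to\Hom_R(X,Y)\underset{\Hom_R(X_\tors,Y)}{\times}\Hom_{R'}(X_\tors,Y)\to\Hom_A(X_\Q,V).
\end{equation}
\end{lemma}

\begin{proof}
The zero section splits $Y(S\otimes_A(R\oplus M[1]))$ as $Y(S\otimes_AR)\oplus V(S)$. By (D2), the group $Y(-\otimes_AR')$ is therefore the fibre of a map $Y(-\otimes_AR)\to V$. Mapping $X$ into this and using (\ref{adj}) gives (\ref{seq1}).

Let $W$ be the objectwise cofibre of $X_\tors\to X$. Comparing (\ref{seq1}) for $X$ and for $X_\tors$ gives (\ref{seq2}) with $W$ in place of $X_\Q$. Now $W(S)\subseteq X_\Q(S)$ is the union of the components hit by $X(S)$. By local divisibility, every point of $X_\Q^L$ lies in $W^L$ after a finite flat cover. As $V$ satisfies flat descent, $\Hom_A(X_\Q,V)\simeq\Hom_A(W,V)$.
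\end{proof}

\begin{proof}[Proof of Theorem~\ref{lifting}]
Suppose that an integer $N\geq1$ acts as zero on $M$ in Lemma~\ref{obstruction}. Then $N$ acts on $\Hom_A(X_\Q,V)$ both as zero and invertibly, so this space is contractible. Hence
\begin{equation}\label{rigid}
\Hom_{R'}(X,Y)\xrightarrow{\ \simeq\ }\Hom_R(X,Y)\times_{\Hom_R(X_\tors,Y)}\Hom_{R'}(X_\tors,Y).
\end{equation}
Applying this to each $A_n\to A_{n-1}$ and taking the limit shows that the left square is Cartesian.

For the right square, it suffices by (D2) to treat one step $R'=A_n\to R=A_{n-1}$, with $M=\pi_nA[n]$. For a ring $S$ mapping to $R$, consider
\[c_S\colon\Ell(S)\to\Ell(R)\times_{\BT(R)}\BT(S).\]
Both sides preserve the pullback $R'=R\times_{R\oplus M[1]}R$, and $c_R$ is an equivalence. Apply (\ref{rigid}) to the extension $R\oplus M[1]\to R$, with $X$ and $Y$ any two elliptic curves over $R\oplus M[1]$. Since equivalences of flat objects are detected over $R$, this says that $c_{R\oplus M[1]}$ is an inclusion of components. A fibre product of spaces is unchanged when its base is enlarged by adding components, so $c_{R'}$ is an equivalence.
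\end{proof}

\section{The Katz--Mazur group over the sphere}\label{sec:km}

Let $\underline\Z(S)$ be the group of locally constant $\Z$-valued functions on $\Spec\pi_0S$. Over $\Sph[q^\pm]=\Sph[\Z]$, the tautological point $q$ of $\G_m$ defines a map $\underline\Z\to\G_m$.

\begin{mydef}
Let $\G_m/q^\Z$ be the objectwise cofibre of this map, and put $\T_\km=(\G_m/q^\Z)_\tors$. The quotient map induces $\mu\to\T_\km$.
\end{mydef}

\begin{prop}\label{km}
The group $\T_\km$ is a $\P$-divisible group over $\Sph[q^\pm]$ which lifts the torsion of the Katz--Mazur group scheme. Over $\KU[q^\pm]$, the image of $e$ under $\mu\to\T_\km$ is an orientation.
\end{prop}

\begin{proof}
Let $K$ be a finite abelian group. A map $K\to\G_m(S)/\underline\Z(S)$ consists of an extension of $K$ by $\underline\Z(S)$ and a map from this extension to $\G_m(S)$ under $\underline\Z(S)$. Such extensions have no automorphisms, and they are classified by locally constant functions to $\Ext(K,\Z)=\Hom(K,\Q/\Z)$. The extension of $K$ by $\Z$ with class $a$ is $K_a=K\times_{\Q/\Z}\Q$. Thus, naturally in $K$,
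\begin{equation}\label{formula}
\Map_\Z(K,\T_\km)\simeq\coprod_{a\in\Hom(K,\Q/\Z)}\Spec\Sph[K_a].
\end{equation}
Each $\Sph[K_a]$ is finite free over $\Sph[\Z]$.

The quotient $X=\G_m/q^\Z$ is locally divisible because $\G_m$ is. So is $X_\tors$: the group $\pi_0X_\tors$ is an extension of the torsion subgroup of $\pi_0X$ by the divisible group $\pi_1X\otimes\Q/\Z$, and roots of torsion elements are torsion. This verifies the definition of a $\P$-divisible group \cite[Df.2.6.1]{EC3}.

For $K=\Z/N$, formula (\ref{formula}) reduces on $\pi_0$ to
\[\coprod_{0\leq i<N}\Spec\Z[q^\pm][x]/(x^N-q^i).\]
The group law is that of pairs $(x,i/N)\in\G_m\times\Q$ modulo $(q,1)$. This is the $N$-torsion of the group in \cite[\S8.7]{KM}, an extension of $\Z/N$ by $\mu_N$.

Finally, $\mu\to\T_\km$ is the inclusion of the summand $a=0$ in (\ref{formula}). It is therefore an equivalence on identity components over each $p$-completion. Being an orientation is a condition on these identity components \cite[Df.2.6.12]{EC3}, and it holds for $\mu$ by (O2).
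\end{proof}

We now recall the definition used in \cite[\S4]{DL}. Gepner--Meier \cite[Con.3.13]{GM} attach to $(\G_m,e)$ a functor $\mathcal E$ on finite disjoint unions of classifying spaces of compact abelian Lie groups. It satisfies $\mathcal E(B\Lambda)=\Spec\KU[\Lambda^\vee]$, naturally in homomorphisms. By \cite[Th.3.5.5]{EC3}, a preoriented $\P$-divisible group is equivalent to a functor on the category of spaces $BH$, for $H$ finite abelian, whose restriction along $H\mapsto BH$ has the form $\Map_\Z(H^\vee,G)$ for a $\P$-divisible group $G$. The restriction of $\mathcal E$ corresponds to $(\mu,e)$ by \cite[Th.A]{Davies}. Writing $\mathcal L$ for free loops and $\TT$ for the circle group, Davies and Linskens consider the functor
\begin{equation}\label{cyc}
BH\mapsto\mathcal E(\mathcal LBH/\TT),\qquad\text{over }\mathcal E(B\TT)=\Spec\KU[q^\pm].
\end{equation}

\begin{prop}\label{compare}
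The functor (\ref{cyc}) corresponds to the oriented $\P$-divisible group of Proposition~\ref{km}.
\end{prop}

\begin{proof}
For $a\in H$, let $\Lambda_a=(H\times\mathbf R)/\Z(-a,1)$, an extension of $\TT=\mathbf R/\Z$ by $H$. The space $\mathcal LBH/\TT$ classifies $\TT$-torsors with an $H$-torsor on their total space. A $\Lambda_a$-torsor $P$ gives such a datum, namely $P\to P/H$. This defines a map
\[\coprod_{a\in H}B\Lambda_a\to\mathcal LBH/\TT\]
over $B\TT$, natural in the group $H$. It is an equivalence, because on fibres it is the decomposition $\mathcal LBH\simeq\coprod_aBH$ by monodromy. With $K=H^\vee$, the character group of $\Lambda_a$ is $K_a$. Applying $\mathcal E$ thus gives (\ref{formula}), which identifies the underlying $\P$-divisible groups.

The inclusion of constant loops $BH\times B\TT\to\mathcal LBH/\TT$ is the summand $a=0$, and it is natural in the \emph{space} $BH$. It therefore makes $\mu\to\T_\km$ a map of preoriented $\P$-divisible groups. So the preorientation defined by (\ref{cyc}) is the image of $e$.
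\end{proof}

\section{Constructing the derived Tate curve}\label{sec:tate}

We need two classical facts \cite[VII.1]{DR}, \cite[\S8.8]{KM}.
\begin{itemize}
\item[(T1)] The curve $\T^\heartsuit$ extends to a Weierstrass cubic over $\Z[\![q]\!]$. The smooth locus of this cubic is identified with $\G_m$ modulo each power of $q$, compatibly, with $\omega_\can$ corresponding to $dx/x$. Taking the limit and inverting $q$ gives a homomorphism $\theta\colon S^\times\to\T^\heartsuit(S\lau)$, natural in the discrete ring $S$.
\item[(T2)] There is an isomorphism $\T_\km^\heartsuit\cong\T^\heartsuit_\tors$ over $\Z\lau$. Its restriction to $\mu_N$ is $\theta(x)$, for the tautological unit $x\in\Z[x]/(x^N-1)$.
\end{itemize}

Theorem~\ref{lifting} will give the curve at once. To lift its formal group as well, we enlarge $\widehat\G_m$ to a locally divisible group. Let $U(S)\subseteq\G_m(S)$ be the union of the components whose image in $(\pi_0S)_{\mathrm{red}}^\times$ has finite order. Then $U$ contains $\widehat\G_m$. The quotient $\G_m/U$ is discrete and torsion-free, so $U$ is locally divisible and $U_\tors=\mu$.

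\begin{lemma}\label{param}
There is a map $U\to\T^\heartsuit$ of groups over $\Z\lau$ which agrees with (T2) on $\mu$ and pulls $\omega_\can$ back to $dx/x$.
\end{lemma}

\begin{proof}
For a lattice $L$, put $C=\Z\lau[L]$ and $C'=\Z[L]\lau$. Applying $\theta$ to $L\subseteq\Z[L]^\times$ gives the last map in the following diagram, which is natural in $L$:
\[U^L\to\G_m^L=\Spec C\leftarrow\Spec C'\to(\T^\heartsuit)^L.\]
We claim that $\Spec C'\to\Spec C$ becomes an equivalence after pullback to $U^L$. The diagram then defines the required map of groups.

Choose a basis $x_1,\dots,x_r$ of $L$. A point of $U^L$ is a connective $C$-algebra $S$ in which the elements $x_i^N-1$ are nilpotent for some $N$. The Koszul complexes of $C$ and $C'$ on these elements are both $\Z[L/N]\lau$, since $M\mapsto M\lau$ is exact and $\Z[L/N]$ is finite free. So the cofibre of $S\to S\otimes_CC'$ has vanishing Koszul complex. A module on which a nilpotent element acts invertibly is zero, so induction on $r$ shows that this cofibre vanishes. This proves the claim.

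By construction, our map sends $x$ to $\theta(x)$ whenever $S$ is discrete and $x\in U(S)$. Taking $x\in\Z[x]/(x^N-1)$ gives agreement with (T2) on each $\mu_N$. This suffices, as $\mu_N$ is flat and so $\Hom_{\Z\lau}(\mu,\T^\heartsuit)$ is the set of classical homomorphisms. Taking $x=1+\epsilon\in\Z[\epsilon]/\epsilon^2$ gives the statement about differentials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
Let $A=\Sph\lau$, a torsion thickening. Proposition~\ref{km} and (T2) provide a point
\[(\T^\heartsuit,\T_\km)\in\Ell(A_0)\times_{\BT(A_0)}\BT(A).\]
By the right square of Theorem~\ref{lifting}, its space of lifts to $\Ell(A)$ is contractible. This defines $\T_\Sph$.

Now apply the left square with $X=U$ and $Y=\T_\Sph$. The map of Lemma~\ref{param} and the composite $\mu\to\T_\km\to\T_\Sph$ agree on $\mu$ over $A_0$. They therefore extend to a map
\[\Theta\colon U\to\T_\Sph\]
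over $A$. On formal completions it gives $\widehat\G_m\to\widehat{\T}_\Sph$. Over $A_0$ this map is an isomorphism on invariant differentials, and hence an isomorphism. Formal groups are represented by flat coalgebras \cite[\S\S1.5--1.6]{EC2}, so it is an equivalence over $A$.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{main}]
Let $\T$ be the base change of $\T_\Sph$ to $\KU\lau$, and orient it by transporting $e$ along $\Theta\colon\widehat\G_m\simeq\widehat\T$. Parts 1 and 2 hold by construction. As $\Theta^*\omega_\can=dx/x$, we have $\eta_\T=\omega_\can$ by (O2), and part 3 follows from (O3). Finally, $\Theta$ restricts on torsion to $\mu\to\T_\km\simeq\T_\tors$. So the orientation of $\T_\tors$ is the image of $e$, and part 4 follows from Propositions~\ref{km} and~\ref{compare}.
\end{proof}

\section{Uniqueness over \texorpdfstring{$\KU\lau$}{KU((q))}}\label{sec:unique}

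In this section $A=\ku\lau$, the connective cover of $\KU\lau$. Its odd homotopy groups vanish and $\Z$ has global dimension one, so
\begin{equation}\label{vanish}
\Ext^n_\Z(\Q,\pi_nA)=0\qquad\text{for all }n\geq1.
\end{equation}
The next two lemmas place the obstructions to uniqueness in these groups.

\begin{lemma}\label{ext}
Let $E$ and $Y$ be elliptic curves over $A$ such that $\omega_{E^\heartsuit}$ and $\omega_{Y^\heartsuit}$ are trivial, and let $M$ be a discrete $A_0$-module. Then
\[\pi_0\Hom_A(E_\Q,\Lie_Y(M[n+1]))\cong\Ext^n_\Z(\Q,M)\qquad\text{for }n\geq0.\]
\end{lemma}

\begin{proof}
By (\ref{adj}) we may compute over $R=A_0$, and we base change $E$, $Y$ and $\ell$ accordingly. Since $\Z\otimes_\Sph\Q=\Q$, maps out of $E_\Q$ may be computed on underlying spectra.

For a spectrum-valued functor $F$, let $F^\sharp$ be the $R$-module corepresenting $N\mapsto\map(F,-\otimes_RN)$, when it exists. This construction commutes with colimits. It sends $\Sigma^\infty_+E^r$ to $C^{\otimes r}$, where
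\[C=\Gamma(E,\mathcal O)^\vee\simeq R\oplus R[1].\]
The group law makes $C$ an augmented commutative $R$-algebra, and $C\otimes\Q$ is free over $R_\Q$ on one class of degree $1$.

Objectwise, $E\simeq\colim_k\Sigma^{-k}\Sigma^\infty B^kE$. The module $(\Sigma^\infty_+B^kE)^\sharp$ is the $k$-fold bar construction of $C$, that is, its $k$-fold suspension as an augmented commutative algebra. Rationally it is free on one class of degree $k+1$. After $k$ desuspensions, the generator lies in degree $1$ and its higher powers lie in degrees at least $k+2$. The transition maps match the generators, so in the colimit $E^\sharp\otimes\Q\simeq R_\Q[1]$.

Also $\ell\otimes\Q\simeq\omega_{Y^\heartsuit}\otimes\Q\simeq R_\Q$, by smoothness in characteristic zero. By (\ref{lie}), the space in question is
\[\Map_R(\ell\otimes_RE^\sharp\otimes\Q,\,M[n+1])\simeq\Map_R(R_\Q[1],M[n+1])\simeq\Map_\Z(\Q,M[n]).\qedhere\]
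\end{proof}

\begin{lemma}\label{bott}
Two preorientations of $\G_m$ over $\KU\lau$ whose Bott maps agree on $dx/x$ are homotopic.
\end{lemma}

\begin{proof}
By (O2), they are maps of $\ku$-algebras $D\to A$, where $D=\tau_{\geq0}\KU[\CP]$. The ring $D$ is flat over $\ku$, and $D_0$ is the ring of integer-valued polynomials in $t=b/u$ \cite{AHS}. The two maps agree on $t$, and hence on $D_0$, as $A_0$ is torsion-free.

The ring $D_0/p$ of locally constant functions $\Z_p\to\F_p$ is ind-\'etale over $\F_p$, and $D_0\otimes\Q=\Q[t]$. So $\mathbb L_{D_0/\Z}$ vanishes modulo every prime and is rationally free of rank one:
\[\mathbb L_{D/\ku}\otimes_DD_0\simeq\mathbb L_{D_0/\Z}\simeq D_0\otimes\Q.\]
The obstruction to lifting a homotopy between our maps from $A_{n-1}$ to $A_n$ therefore lies in $\Ext^n_{D_0}(D_0\otimes\Q,\pi_nA)=\Ext^n_\Z(\Q,\pi_nA)$. This vanishes by (\ref{vanish}).
\end{proof}

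\begin{proof}[Proof of uniqueness in Theorem~\ref{main}]
Let $E$ be an oriented elliptic curve over $\KU\lau$ satisfying part 3. Suppose given, for each $p$, an equivalence $\beta_p\colon E[p^\infty]\simeq\T[p^\infty]$ over $A^\wedge_p$. We construct an oriented equivalence $E\simeq\T$.

\medskip\noindent\emph{Step 1: the classical curves.}
By (O3), the pairs $(E^\heartsuit,\eta_E)$ and $(\T^\heartsuit,\omega_\can)$ have the same $c_4$ and $c_6$. They are thus isomorphic over the fraction field of $\Z\lau$. The scheme of isomorphisms between two elliptic curves is finite over the base, and $\Z\lau$ is normal. So we obtain $\alpha\colon E^\heartsuit\cong\T^\heartsuit$ with $\alpha^*\omega_\can=\eta_E$.

\medskip\noindent\emph{Step 2: we may assume that $\beta_p$ reduces to $\alpha$.}
The ring $O=\Z\lau^\wedge_p$ is a complete discrete valuation ring with uniformiser $p$ and residue field $\F_p\lau$. Put $G=\T^\heartsuit_\km[p^\infty]$ over $O$. An equation $x^{p^k}=q^i$ with $0\leq i<p^k$ forces $i=0$, by reduction to $\F_p\lau$. As $O$ is absolutely unramified, it follows that $G(O)\subseteq\{\pm1\}$.

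The automorphism $\gamma=\beta_p^\heartsuit\alpha^{-1}$ of $G$ acts on the identity component $\mu_{p^\infty}$ by some $c\in\Z_p^\times$. Then $\gamma-c$ factors through a map $\Q_p/\Z_p\to G$, which is zero because $G(O)$ is finite. So $\gamma=c$, and we replace $\beta_p$ by $c^{-1}\beta_p$.

\medskip\noindent\emph{Step 3: $\beta_p$ descends to $A$.}
Put $P=E[p^\infty]$ and $\widehat A=A^\wedge_p$. The cofibre of $\pi_nA\to\pi_n\widehat A$ is a $\Z[1/p]$-module, while $P[1/p]=0$. Hence
\[\Hom_A(P,\Lie_\T(\pi_nA[n+1]))\xrightarrow{\ \simeq\ }\Hom_A(P,\Lie_\T(\pi_n\widehat A[n+1])).\]
Comparing (\ref{seq1}) along the Postnikov towers of $A$ and $\widehat A$ gives
\[\Hom_A(P,\T)\simeq\Hom_{A_0}(P,\T)\times_{\Hom_{\widehat A_0}(P,\T)}\Hom_{\widehat A}(P,\T).\]
By Step 2, the pair $(\alpha,\beta_p)$ is a point of the right side. Summing over $p$, we obtain a map $\beta\colon E_\tors\to\T$ over $A$ which reduces to $\alpha$.

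\medskip\noindent\emph{Step 4: $\beta$ extends over $E$.}
Suppose that $\alpha$ has been lifted to $A_{n-1}$ compatibly with $\beta$. By (\ref{seq2}), the obstruction to a compatible lift to $A_n$ lies in
\[\pi_0\Hom_A(E_\Q,\Lie_\T(\pi_nA[n+1])).\]
This group is zero by Lemma~\ref{ext} and (\ref{vanish}). In the limit we obtain $f\colon E\to\T$ lifting $\alpha$. It is an equivalence, as both curves are flat over $A$.

\medskip\noindent\emph{Step 5: the orientations.}
Transport the orientation of $E$ along $f$. This gives a second orientation of $\widehat\T\simeq\widehat\G_m$. Since $\alpha^*\omega_\can=\eta_E$, both Bott maps send $dx/x$ to $u$. By Lemma~\ref{bott} the two orientations are homotopic, so $f$ is an equivalence of oriented elliptic curves.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{AHS71}
\small

\bibitem[AHS71]{AHS} J.~F. Adams, A.~S. Harris and R.~M. Switzer, \emph{Hopf algebras of cooperations for real and complex $K$-theory}, Proc. London Math. Soc. 23 (1971).

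\bibitem[BM05]{BM} M. Basterra and M.~A. Mandell, \emph{Homology and cohomology of $E_\infty$ ring spectra}, Math. Z. 249 (2005).

\bibitem[Bre69]{Breen} L. Breen, \emph{Extensions of abelian sheaves and Eilenberg--MacLane algebras}, Invent. Math. 9 (1969).

\bibitem[Dav23]{Davies} J.~M. Davies, \emph{Comparing tempered and equivariant elliptic cohomology}, arXiv:2311.07958.

\bibitem[DL25]{DL} J.~M. Davies and S. Linskens, \emph{On the derived Tate curve and global smooth Tate $K$-theory}, arXiv:2503.04494.

\bibitem[DR73]{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349 (1973).

\bibitem[EC1]{EC1} J. Lurie, \emph{Elliptic cohomology I: Spectral abelian varieties}, 2018.

\bibitem[EC2]{EC2} J. Lurie, \emph{Elliptic cohomology II: Orientations}, 2018.

\bibitem[EC3]{EC3} J. Lurie, \emph{Elliptic cohomology III: Tempered cohomology}, 2019.

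\bibitem[ETH26]{THH} \emph{Equivariant TMF-Hochschild homology}, arXiv:2612.15074.

\bibitem[GM23]{GM} D. Gepner and L. Meier, \emph{On equivariant topological modular forms}, Compos. Math. 159 (2023).

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Hua18]{Huan} Z. Huan, \emph{Quasi-elliptic cohomology I}, Adv. Math. 337 (2018).

\bibitem[Kat81]{Katz} N.~M. Katz, \emph{Serre--Tate local moduli}, Lecture Notes in Math. 868 (1981).

\bibitem[KM85]{KM} N.~M. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108 (1985).

\bibitem[Lur09]{Survey} J. Lurie, \emph{A survey of elliptic cohomology}, Abel Symposia 4 (2009).

\bibitem[SAG]{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Ser51]{Serre} J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es}, Ann. of Math. 54 (1951).

\end{thebibliography}

\end{document}
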